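\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2.4cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\vbl}{\mathsf{vbl}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uz}{\underline{\zeta}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[theo]{Remark}

\title{The Local Transport Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernshteyn's Local Action Lemma generalizes the Lov\'asz Local Lemma and many entropy compression arguments. It shows that a random object is good with positive probability. We strengthen this conclusion. Split the underlying variables into independent classes of arbitrary size. Under a local condition, we construct a random object that is always good and has \emph{exactly} the original joint distribution on every class. If there are two classes, or if each generator acts on only one class, it suffices that the inequality of the Local Action Lemma hold conditionally on each class with its sum doubled. For two classes the factor $2$ is best possible. The Local Action Lemma is the case in which no distribution is prescribed. We also treat overlapping classes, under a quadratic condition.
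\end{abstract}

\tableofcontents

\section{Introduction}

Let $\xi_i$, $i\in I$, be finitely many independent random variables, each with finitely many values. Let $\mathsf{A}$ be a finite family of \emph{bad} events, where $A\in\mathsf{A}$ is determined by the variables in a non-empty set $\vbl(A)\subseteq I$. The Lov\'asz Local Lemma \cite{EL} (the LLL) gives a local condition under which all the bad events can be avoided. The following form of it is convenient for us.

\begin{theo}\label{theo:LLL}
If a function $\zeta:I\to[1,\infty)$ satisfies
$$\zeta(i)\ \geq\ 1+\sum_{A:\ i\in\vbl(A)}\Pr(A)\prod_{k\in\vbl(A)}\zeta(k)\qquad\text{for all } i\in I,$$
then with positive probability no bad event occurs.
\end{theo}

This is a special case of the Local Action Lemma of Bernshteyn \cite{LAL} (the LAL), a statement about monoid actions that also recovers bounds first obtained by entropy compression \cite{MT,GKM}. The LAL was followed by the Local Cut Lemma \cite{LCL} and by the counting methods of Rosenfeld \cite{Ros} and of Wanless and Wood \cite{WW}. Much is known about the limits of such existence criteria. Shearer \cite{She} found the optimal condition in terms of a dependency graph. Groenland \emph{et al.} \cite{GKTW} showed that the average degree bound which these methods give for independent transversals is sharp.

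These lemmas produce an event whose probability is typically exponentially small, so conditioning on it can destroy properties that the variables had with probability close to $1$. How much of the original randomness can be kept? Haeupler \emph{et al.} \cite{HSS} bounded the factor by which the conditioning increases the probability of an event, and Harris \cite{Har} obtained sharper estimates for the output of the Moser--Tardos algorithm. These estimates are approximate, and the factor can be exponential in the number of variables involved. Exact results for one variable at a time are known for independent transversals of graphs \cite{ABZ} and for list colorings \cite{CCDK}. In a different setting, Li recently showed that a spread random set can be covered by two dependent sets, each having a product distribution (see the account in \cite{Tran}).

We prove a generalization of the LAL that keeps the exact joint distribution of arbitrarily large sets of variables. For $S\subseteq I$ write $\xi_S=(\xi_i)_{i\in S}$. In the setting of Theorem \ref{theo:LLL} our result reads as follows.

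\begin{theo}\label{theo:events}
Let $I=I_1\cup\ldots\cup I_N$ be a partition. Suppose that a function $\zeta:I\to[1,\infty)$ satisfies
\begin{equation}\label{eq:events}
\zeta(i)\ \geq\ 1+2\sum_{A:\ i\in\vbl(A)}\Pr(A\mid \xi_{I_j}=y)\prod_{k\in\vbl(A)}\zeta(k)
\end{equation}
for all $i$, $j$ and all values $y$ of $\xi_{I_j}$. Then the random vectors $\xi_{I_1},\ldots,\xi_{I_N}$ can be coupled so that no bad event ever occurs.
\end{theo}

Neither the sizes of the classes nor their number enter (\ref{eq:events}). Some conditional hypothesis is unavoidable, since the conclusion implies that every value of every class extends to an assignment avoiding the bad events.

The general statement is given in Section \ref{sec:LTL} and proved in Section \ref{sec:proof}. The proof is by matrix scaling in the sense of Sinkhorn \cite{Sin}. As in Menon \cite{Men}, the scaling factors come from Brouwer's theorem. The new point is that a weighted form of the LAL keeps these factors in a compact set. Section \ref{sec:app} contains applications and an example of sharpness. Section \ref{sec:overlap} deals with overlapping classes, where we need a stronger hypothesis.

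\section{The Local Transport Lemma}\label{sec:LTL}

We first recall the setting of \cite{LAL}. An at most countable monoid $M$ acts by measurable maps on a measurable space $\X$, and the image of $x$ under $\alpha$ is written $\alpha.x$. A measurable set $\G\subseteq\X$ of \emph{good} points satisfies $\alpha.\G\subseteq\G$ for all $\alpha\in M$. We fix a generating set $B$ of $M$ and a random variable $X:\Omega\to\X$. For $\zeta:B\to[1,\infty)$ put
$$\uz(\alpha):=\inf\{\zeta(\beta_1)\cdots\zeta(\beta_k)\ :\ k\geq0,\ \beta_1,\ldots,\beta_k\in B,\ \beta_1\cdots\beta_k=\alpha\}.$$
Thus $\uz(1)=1$ and $1\leq\uz(\alpha\gamma)\leq\uz(\alpha)\uz(\gamma)$.

A \emph{rule} $g$ assigns an element $g_\beta(x)\in M$, measurably in $x$, to each $\beta\in B$ and $x\notin\G$ with $\beta.x\in\G$. The statement $g_\beta(x)=\alpha$ includes the assertion that $g_\beta(x)$ is defined. A probability conditioned on a null event is taken to be $0$.

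\begin{theo}[Local Action Lemma \cite{LAL}]\label{theo:LAL}
Given a rule $g$, let
$$P(\beta,\alpha):=\sup_{\gamma\in M}\Pr(g_\beta(\gamma.X)=\alpha\mid\alpha\beta\gamma.X\in\G).$$
Assume that $\Pr(\alpha_0.X\in\G)>0$ for some $\alpha_0\in M$, and that some $\zeta:B\to[1,\infty)$ satisfies
\begin{equation}\label{eq:LAL}
\zeta(\beta)\geq1+\sum_{\alpha\in M}P(\beta,\alpha)\uz(\alpha\beta)\qquad\text{for all }\beta\in B.
\end{equation}
Then $\Pr(X\in\G)>0$.
\end{theo}

We now add the variables whose distribution is to be preserved.

\begin{defn}
A \emph{marking} consists of a finite set $I$ partitioned into $N\geq1$ possibly empty \emph{classes} $I_1,\ldots,I_N$, random variables $\xi_i:\Omega\to U_i$ ($i\in I$) with values in finite sets, and sets $E(\alpha)\subseteq I$ ($\alpha\in M$). Writing $U_S:=\prod_{i\in S}U_i$, we require the following.
\begin{enumerate}
\item[(M1)] The vectors $\xi_{I_1},\ldots,\xi_{I_N}$ are independent, and $\xi_I$ takes every value in $U_I$ with positive probability.
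\item[(M2)] $E(1)=\emptyset$ and $E(\alpha\gamma)=E(\alpha)\cup E(\gamma)$ for all $\alpha,\gamma\in M$.
\item[(M3)] For $\beta\in B$, the probability $\Pr(\beta.X\in\G\mid\xi_I=z)$ does not depend on the coordinates of $z$ in $E(\beta)$.
\end{enumerate}
\end{defn}

One should think of $E(\alpha)$ as the set of variables erased by $\alpha$. For $1\leq j\leq N$, $y\in U_{I_j}$, $\alpha\in M$ and an event $F$, let
$$R_{j,y}(F,\alpha):=\max_z\ \Pr\left(F\ \middle|\ \alpha.X\in\G,\ \ \xi_{I_j}=y,\ \ \xi_{I\setminus(I_j\cup E(\alpha))}=z\right).$$
In words, we reveal the $j$th class and all the variables that $\alpha$ does not erase. Our main result transports the classes into a good joint position without changing their distributions, so we call it the \emph{Local Transport Lemma} (the LTL).

\begin{theo}[Local Transport Lemma]\label{theo:LTL}
Fix a marking. Suppose that some $\alpha_0\in M$ satisfies $E(\alpha_0)=I$ and $\Pr(\alpha_0.X\in\G\mid\xi_{I_j}=y)>0$ for all $j$ and $y$. For each $j$ choose a rule $g^j$ and a function $\zeta_j:B\to[1,\infty)$, and define
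\begin{align*}
P_{j,y}(\beta,\alpha)&:=\sup_{\gamma\in M}R_{j,y}\big(\{g^j_\beta(\gamma.X)=\alpha\},\,\alpha\beta\gamma\big),\\
s_j(\beta)&:=\max_{y}\sum_{\alpha\in M}P_{j,y}(\beta,\alpha)\,\uz_j(\alpha\beta).
\end{align*}
Suppose that for all $j$ and all $\beta\in B$,
\begin{equation}\label{eq:LTL}
\zeta_j(\beta)\ \geq\ s_j(\beta)+\prod_{\substack{l\neq j:\\ I_l\cap E(\beta)\neq\emptyset}}\big(1+s_l(\beta)\big).
\end{equation}
Then there is a probability measure $\Q$ on $\Omega$, absolutely continuous with respect to $\Pr$, such that:
\begin{enumerate}
\item[(a)] $\Q(X\in\G)=1$;
\item[(b)] for every $j$, the vector $\xi_{I_j}$ has the same distribution under $\Q$ as under $\Pr$;
\item[(c)] $\Q(F\mid\xi_{I_j}=y)\leq\uz_j(\alpha)R_{j,y}(F,\alpha)$ for all $j$, $y$, $\alpha$ and every event $F$.
\end{enumerate}
\end{theo}

When the product in (\ref{eq:LTL}) has at most one factor, we may take all the $\zeta_j$ equal and obtain a simpler condition.

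\begin{corl}\label{corl:double}
Suppose that $N=2$, or that each set $E(\beta)$, $\beta\in B$, meets at most one class. Then (\ref{eq:LTL}) holds with $\zeta_1=\ldots=\zeta_N=\zeta$ provided that
\begin{equation}\label{eq:double}
\zeta(\beta)\geq1+2\sum_{\alpha\in M}P_{j,y}(\beta,\alpha)\uz(\alpha\beta)\qquad\text{for all }\beta,\ j,\ y.
\end{equation}
\end{corl}

\section{Proof of the LTL}\label{sec:proof}

We begin with a lemma on functions. For $a\equiv1$ it is the inequality that underlies \cite{LAL,LCL}. We give a short proof by a maximum principle.

\begin{lemma}\label{lemma:max}
Let $a,\zeta:B\to[1,\infty)$ and $P:B\times M\to[0,\infty)$, and let $p:M\to[0,1]$. Suppose that for all $\beta\in B$ and $\gamma\in M$,
\begin{align}
p(\beta\gamma)&\leq a(\beta)p(\gamma)+\sum_{\alpha\in M}P(\beta,\alpha)p(\alpha\beta\gamma),\label{eq:sub}\\
\zeta(\beta)&\geq a(\beta)+\sum_{\alpha\in M}P(\beta,\alpha)\uz(\alpha\beta).\label{eq:super}
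\end{align}
Then $p(\gamma)\leq\uz(\gamma)p(1)$ for all $\gamma\in M$.
\end{lemma}

\begin{proof}
Let $K:=\sup_\gamma p(\gamma)/\uz(\gamma)$ and $\delta:=K-p(1)$, so that $0\leq\delta\leq K\leq1$. We must show that $\delta=0$.

We claim that if $\gamma=\beta_1\cdots\beta_k$ is a product of generators and $t=\zeta(\beta_1)\cdots\zeta(\beta_k)$, then $p(\gamma)\leq Kt-\delta$. For $k=0$ this is an equality. Suppose that it holds for some product, and multiply that product on the left by $\beta\in B$. Since $p(\alpha\beta\gamma)\leq K\uz(\alpha\beta)t$ and $a(\beta)\geq1$, we get
$$p(\beta\gamma)\leq a(\beta)(Kt-\delta)+Kt\sum_{\alpha\in M}P(\beta,\alpha)\uz(\alpha\beta)\leq K\zeta(\beta)t-\delta.$$
This proves the claim. Taking the infimum over all factorizations of $\gamma$ gives
$$(1+\delta)p(\gamma)\leq p(\gamma)+\delta\leq K\uz(\gamma).$$
Hence $(1+\delta)K\leq K$, and so $\delta^2\leq\delta K\leq0$.
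\end{proof}

We look for $\Q$ with density proportional to $\one_{\{X\in\G\}}\prod_jw_j(\xi_{I_j})$. The weights $w_j$ will be taken from the following sets.

\begin{defn}
Let $\mathcal{K}_j$ be the set of all functions $w:U_{I_j}\to[0,1]$ with $\sum_yw(y)=1$ such that
\begin{equation}\label{eq:lip}
w(y)\leq\big(1+s_j(\beta)\big)w(y')
\end{equation}
whenever $\beta\in B$ and $y$, $y'$ agree outside $E(\beta)$.
\end{defn}

The numbers $s_j(\beta)$ are finite by (\ref{eq:LTL}). The set $\mathcal{K}_j$ is compact and convex, and it contains a constant function. Since $I=E(\alpha_0)$ is a finite union of sets $E(\beta)$, any two points of $U_{I_j}$ are joined by a chain of pairs as in (\ref{eq:lip}). Hence every member of $\mathcal{K}_j$ is strictly positive.

Fix $(w_1,\ldots,w_N)\in\mathcal{K}_1\times\ldots\times\mathcal{K}_N$ and an index $j$. Denote the product in (\ref{eq:LTL}) by $a(\beta)$. When variables are erased, we give the configuration the largest weight of any of its completions. That is, for $S\subseteq I$ we define the random variable
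$$W_S:=\max\Big\{\prod_{l\neq j}w_l(z_{I_l})\ :\ z\in U_I,\ z_i=\xi_i\text{ for all }i\notin S\Big\}.$$
It takes values in $(0,1]$, is nondecreasing in $S$, and is a function of $\xi_{I\setminus(I_j\cup S)}$. Moreover,
\begin{equation}\label{eq:W}
W_{S\cup E(\beta)}\leq a(\beta)W_S.
\end{equation}
Indeed, let $z$ attain the maximum on the left. Let $z'$ agree with $z$ on $S$ and with $\xi_I$ elsewhere. Then $z'$ is admissible for $W_S$ and agrees with $z$ outside $E(\beta)$. Now apply (\ref{eq:lip}) to each class $I_l$, $l\neq j$, that meets $E(\beta)$.

For $y\in U_{I_j}$ let $\Ex_y$ denote expectation conditioned on $\xi_{I_j}=y$, and put
$$p_y(\gamma):=\Ex_y\big[\one_{\{\gamma.X\in\G\}}W_{E(\gamma)}\big],\qquad h_j(y):=p_y(1)=\Ex_y\Big[\one_{\{X\in\G\}}\prod_{l\neq j}w_l(\xi_{I_l})\Big].$$
Splitting according to the value of $\xi_{I\setminus(I_j\cup E(\gamma))}$, which determines $W_{E(\gamma)}$, we see that every event $F$ satisfies
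\begin{equation}\label{eq:R}
\Ex_y\big[\one_F\one_{\{\gamma.X\in\G\}}W_{E(\gamma)}\big]\leq R_{j,y}(F,\gamma)\,p_y(\gamma).
\end{equation}
The event $g^j_\beta(\gamma.X)=\alpha$ implies $\alpha\beta\gamma.X\in\G$. So (\ref{eq:R}) and the monotonicity of $W$ give
\begin{equation}\label{eq:bad}
\Ex_y\big[\one_{\{g^j_\beta(\gamma.X)=\alpha\}}W_{E(\beta\gamma)}\big]\leq P_{j,y}(\beta,\alpha)\,p_y(\alpha\beta\gamma).
\end{equation}

\begin{lemma}\label{lemma:ratio}
For all $y$ and $\gamma$ we have $p_y(\gamma)\leq\uz_j(\gamma)h_j(y)$. In particular, $h_j(y)>0$.
\end{lemma}

\begin{proof}
The event $\{\beta\gamma.X\in\G\}$ is the disjoint union of $\{\gamma.X\in\G\}$ and the events $\{g^j_\beta(\gamma.X)=\alpha\}$, $\alpha\in M$. Integrate $W_{E(\beta\gamma)}$ over it, using (\ref{eq:W}) on the first part and (\ref{eq:bad}) on the others. The result is (\ref{eq:sub}) with $p=p_y$ and $P=P_{j,y}$. Inequality (\ref{eq:super}) holds for $\zeta_j$ by (\ref{eq:LTL}), so Lemma \ref{lemma:max} applies. Finally, $p_y(\alpha_0)>0$ by assumption, and therefore $h_j(y)>0$.
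\end{proof}

\begin{lemma}\label{lemma:lip}
If $\beta\in B$ and $y,y'\in U_{I_j}$ agree outside $E(\beta)$, then $h_j(y')\leq(1+s_j(\beta))h_j(y)$.
\end{lemma}

\begin{proof}
Let $u(y):=\Ex_y[\one_{\{\beta.X\in\G\}}W_\emptyset]$. By (M1),
$$u(y)=\sum_{z\in U_{I\setminus I_j}}\Pr(\xi_{I\setminus I_j}=z)\,\Pr\big(\beta.X\in\G\mid\xi_I=(y,z)\big)\prod_{l\neq j}w_l(z_{I_l}).$$
Hence $u(y')=u(y)$ by (M3). Since $X\in\G$ implies $\beta.X\in\G$, we have $h_j(y')\leq u(y')$. On the other hand, (\ref{eq:bad}) with $\gamma=1$, the inequality $W_\emptyset\leq W_{E(\beta)}$, and Lemma \ref{lemma:ratio} give
\[u(y)\leq h_j(y)+\sum_{\alpha\in M}P_{j,y}(\beta,\alpha)p_y(\alpha\beta)\leq\big(1+s_j(\beta)\big)h_j(y).\qedhere\]
\end{proof}

We can now prove Theorem \ref{theo:LTL}. For each $j$ let
$$w_j^*(y):=\frac{1/h_j(y)}{\sum_{y'}1/h_j(y')}.$$
This is well defined by Lemma \ref{lemma:ratio}, and $w_j^*\in\mathcal{K}_j$ by Lemma \ref{lemma:lip}. Each $h_j(y)$ is a polynomial in the values of the weights. Hence $(w_j)_j\mapsto(w_j^*)_j$ is a continuous map of $\mathcal{K}_1\times\ldots\times\mathcal{K}_N$ to itself, and by Brouwer's theorem it has a fixed point. At the fixed point each function $w_jh_j$ is a positive constant.

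For these weights let $\Q$ be the probability measure whose density with respect to $\Pr$ is proportional to $\one_{\{X\in\G\}}\prod_jw_j(\xi_{I_j})$. Then (a) holds. The probability $\Q(\xi_{I_j}=y)$ is proportional to $\Pr(\xi_{I_j}=y)w_j(y)h_j(y)$, which gives (b). Finally, by (\ref{eq:R}) and Lemma \ref{lemma:ratio},
$$\Q(F\mid\xi_{I_j}=y)=\frac{\Ex_y[\one_F\one_{\{X\in\G\}}W_\emptyset]}{h_j(y)}\leq\frac{\Ex_y[\one_F\one_{\{\alpha.X\in\G\}}W_{E(\alpha)}]}{h_j(y)}\leq\uz_j(\alpha)R_{j,y}(F,\alpha).$$
This is (c), and the proof is complete. \qed

\section{Applications}\label{sec:app}

\subsection{Proper vertex colorings}\label{subsec:proper}

Our first example introduces the set-up used in all the combinatorial applications. It also shows why the rules are allowed to depend on the class.

\begin{theo}\label{theo:proper}
Let $G$ be a finite graph with maximum degree $\Delta\geq1$, whose vertex set $I$ is partitioned into independent sets $I_1,\ldots,I_N$. Give each vertex a finite list of at least $5\Delta$ colors. Then there is a random proper coloring from the lists such that, for every $j$, the colors of the vertices of $I_j$ are mutually independent and uniform on their lists.
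\end{theo}

\begin{proof}
Given independent variables $\xi_i$, $i\in I$, the \emph{standard set-up} is the following. Let $\X$ be the set of partial assignments and let $X=\xi_I$. Let $M$ be the power set of $I$ under union, generated by the singletons, which we identify with the elements of $I$. A set $S$ acts by erasing the values in $S$, and $E(S)=S$. The set $\G$ must be closed under erasing and contain the empty assignment, and we take $\alpha_0=I$. Conditions (M1)--(M3) hold once values of probability zero are discarded, and $\uz(S)=\prod_{i\in S}\zeta(i)$. The conditioning in the definition of $P_{j,y}(i,S)$ does not involve the variables in $(S\cup\{i\})\setminus I_j$. So these variables keep their distribution and remain independent of all the others.

Now let $\xi_v$ be a uniformly random color from the list of $v$, and let $\G$ consist of the proper partial colorings. Put $\zeta_j(v):=2$ for $v\in I_j$ and $\zeta_j(v):=5/2$ otherwise. Suppose that $x\notin\G$ and $v.x\in\G$, so that $v$ has the same color as some neighbor $u$.

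{\sc Case 1:} $v\notin I_j$. Let $g^j_v(x):=\emptyset$. Then $P_{j,y}(v,\emptyset)\leq1/5$, so $s_j(v)\leq1/2$.

{\sc Case 2:} $v\in I_j$. Let $g^j_v(x):=\{u\}$. Since $u\notin I_j$, we have $P_{j,y}(v,\{u\})\leq1/(5\Delta)$. Thus $s_j(v)\leq\Delta\cdot\frac1{5\Delta}\cdot2\cdot\frac52=1$.

Hence the right-hand side of (\ref{eq:LTL}) is at most $1+1=2$ for $v\in I_j$, and at most $\frac12+(1+1)=\frac52$ for $v\notin I_j$.
\end{proof}

\begin{remk}
The greedy bound $\Delta+1$ does not suffice here. Color $K_{\Delta,\Delta}$ with $q$ colors, taking the two sides as the classes. Each side uses $q(1-(1-1/q)^\Delta)$ colors on average, and the sides share no color. This forces $q\geq\Delta/\ln2$.
\end{remk}

\subsection{The LTL implies the LAL}

Take $I=\emptyset$ and $N=1$. This is a marking for any monoid action. The numbers $P_{j,y}(\beta,\alpha)$ become the $P(\beta,\alpha)$ of Theorem \ref{theo:LAL}, and (\ref{eq:LTL}) becomes (\ref{eq:LAL}). Since $\Q$ is absolutely continuous, (a) gives $\Pr(X\in\G)>0$. Part (c) with $F=\{X\in\G\}$ gives
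$$\Pr(X\in\G)\geq\frac{\Pr(\alpha.X\in\G)}{\uz(\alpha)},$$
which is the quantitative form of the LAL proved in \cite{LAL}.

\subsection{The factor 2 is best possible}

\begin{theo}
For $N=2$, the factor $2$ in (\ref{eq:double}) cannot be replaced by any smaller positive constant without losing conclusions (a) and (b).
\end{theo}

\begin{proof}
Let $0<c_1,c_2<1$. Let $\xi_1$, $\xi_2$ be independent bits with $\Pr(\xi_1=1)=c_2$ and $\Pr(\xi_2=1)=c_1$, each forming a class. Take $\X=\{0,1\}^2\cup\{*\}$, $\G=\X\setminus\{(1,1)\}$ and $X=(\xi_1,\xi_2)$. Let $M=\{1,\beta\}$, where $\beta^2=\beta$, the generator $\beta$ sends every point to $*$, and $E(\beta)=\{1,2\}$. Put $\alpha_0=\beta$ and $g^j_\beta(1,1)=1$. Then $\max_yP_{j,y}(\beta,1)=c_j$ and $P_{j,y}(\beta,\beta)=0$.

A measure satisfying (a) and (b) makes the events $\xi_1=1$ and $\xi_2=1$ almost surely disjoint, so it exists only if $c_1+c_2\leq1$. Given $0<K<2$, take $c_1=c_2=c$ with $1/2<c<\min\{1,1/K\}$. Then the inequality $\zeta\geq1+Kc\zeta$ has a solution, but there is no such measure.
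\end{proof}

In this example (\ref{eq:LTL}) reads $\zeta_j\geq1+c_1\zeta_1+c_2\zeta_2$, which is solvable exactly when $c_1+c_2<1$. So the LTL finds the correct boundary for unequal $c_1$ and $c_2$ as well.

\subsection{Bad events and global properties}

\begin{proof}[Proof of Theorem \ref{theo:events}]
Use the standard set-up. Call a partial assignment good if it satisfies no bad event whose variables are all assigned. If $x\notin\G$ and $i.x\in\G$, then $x$ satisfies some $A$ with $i\in\vbl(A)$, and we let $g^j_i(x):=\vbl(A)$. Then $P_{j,y}(i,S)=0$ unless $i\in S$, and
$$P_{j,y}(i,S)\leq\sum_{A:\ \vbl(A)=S}\Pr(A\mid\xi_{I_j}=y).$$
Thus (\ref{eq:events}) implies (\ref{eq:double}).
\end{proof}

Suppose that each event depends on at most $r$ variables, each variable lies in at most $d$ events, and $\Pr(A\mid\xi_{I_j}=y)\leq p$ always. Then (\ref{eq:events}) holds with $\zeta\equiv1+1/r$ as soon as
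\begin{equation}\label{eq:sym}
2e\,p\,rd\leq1.
\end{equation}

Taking expectations under $\Q$ shows that the LLL can be used together with the first moment method, with no loss in the latter.

\begin{corl}
Assume (\ref{eq:events}). For any functions $f_j:U_{I_j}\to\mathbb{R}$ there is an assignment $x$ that avoids all the bad events and satisfies $\sum_jf_j(x_{I_j})\leq\sum_j\Ex f_j(\xi_{I_j})$. In particular, if $F_j$ is any event determined by $\xi_{I_j}$ and $\sum_j\Pr(F_j)<1$, then the bad events and all the $F_j$ can be avoided simultaneously.
\end{corl}

The events $F_j$ need not be local in any sense. Concentration inequalities survive as well, even for sums that run across the classes.

\begin{corl}
Let $H$ be an $r$-partite $r$-uniform hypergraph with maximum degree at most $2^{r-2}/(er)$, and let $S_1,\ldots,S_m$ be arbitrary non-empty sets of vertices. Then $H$ has a coloring $\xi$ by $\pm1$ with no monochromatic edge such that $\big|\sum_{v\in S_k}\xi_v\big|\leq\sqrt{2r|S_k|\ln(4m)}$ for all $k$.
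\end{corl}

\begin{proof}
Take uniform signs, with the parts as classes. Then (\ref{eq:sym}) holds with $p=2^{1-r}$. For real numbers $t_v$, H\"older's inequality and (b) give
$$\Ex_\Q\exp\Big(\sum_vt_v\xi_v\Big)\leq\prod_{j=1}^r\Big(\Ex\exp\Big(r\sum_{v\in I_j}t_v\xi_v\Big)\Big)^{1/r}\leq\exp\Big(\frac r2\sum_vt_v^2\Big).$$
By the usual Chernoff argument, each of the $m$ bounds fails with $\Q$-probability at most $1/(2m)$.
\end{proof}

For two classes we obtain perfect matchings in graphs whose density may be exponentially small in $|I|$.

\begin{corl}
Assume (\ref{eq:events}) with $N=2$ and uniform variables, and suppose that $|U_{I_1}|=|U_{I_2}|=n$. Join $y\in U_{I_1}$ to $y'\in U_{I_2}$ if $(y,y')$ avoids all the bad events. This bipartite graph has at least $\max\{1,\lfloor n/Z\rfloor\}$ pairwise disjoint perfect matchings, where $Z=\prod_{i\in I_2}\zeta(i)$.
\end{corl}

\begin{proof}
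By (a) and (b), the matrix with entries $\Q(\xi_{I_2}=y'\mid\xi_{I_1}=y)$ is doubly stochastic and supported on the edges. By (c) with $\alpha=I_2$, its entries are at most $Z/n$. Multiplying it by $k=\max\{1,\lfloor n/Z\rfloor\}$ gives edge weights in $[0,1]$ that sum to $k$ at every vertex. By the integrality of flows there is a $k$-regular spanning subgraph, and it splits into $k$ perfect matchings.
\end{proof}

\subsection{Non-repetitive sequences}

A \emph{repetition} in a sequence is a non-empty block of consecutive terms whose two halves are equal. A sequence without one is \emph{non-repetitive}. Such sequences can be chosen from any lists of size $4$ (see \cite{GKM,LAL}). With larger lists, one can be obtained by interleaving two perfectly random sequences.

\begin{theo}
Let $L_1,\ldots,L_n$ be finite sets of size at least $34$. There is a random non-repetitive sequence $\xi_1\xi_2\ldots\xi_n$ such that each $\xi_i$ is uniform on $L_i$, the terms with odd indices are mutually independent, and the terms with even indices are mutually independent.
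\end{theo}

\begin{proof}
Use the standard set-up with uniform variables and with the two parity classes. Call a partial sequence good if no fully assigned block is a repetition. Let $\zeta_j$ equal $b:=1.7$ on $I_j$ and $a:=34/16$ elsewhere.

Suppose that $x\notin\G$ and $i.x\in\G$. Choose a repetition, of length $2t$ say. It contains position $i$, and its positions form $t$ pairs $\{k,k+t\}$. From each pair not contained in $I_j$ select one position outside $I_j$, namely $i$ if it is eligible, and otherwise the first eligible one. Let $g^j_i(x)$ be the set $S$ of selected positions. Then $|S|=t$ for odd $t$ and $|S|=t/2$ for even $t$. Also, $i\in S$ if and only if $i\notin I_j$.

Given all the terms outside $S$, the block is a repetition with probability at most $34^{-|S|}$. At most $2t$ blocks of length $2t$ contain $i$. Put $z:=a/34=1/16$ and
$$\sigma:=\sum_{t\text{ odd}}2tz^t+\sum_{k\geq1}4kz^k=\frac{2z(1+z^2)}{(1-z^2)^2}+\frac{4z}{(1-z)^2}<0.411.$$
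Then $s_j(i)\leq b\sigma$ for $i\in I_j$, and $s_j(i)\leq\sigma$ for $i\notin I_j$. So (\ref{eq:LTL}) follows from $b\geq b\sigma+1$ and $a\geq\sigma+(1+b\sigma)$, both of which hold.
\end{proof}

\section{Overlapping classes}\label{sec:overlap}

Theorem \ref{theo:LTL} falls short of an ideal statement in two ways. First, we make no claim that the product in (\ref{eq:LTL}) is optimal when it has several factors, or that the factor $2$ is optimal in the special case (\ref{eq:events}). Second, the classes must be disjoint. This is essential in Lemma \ref{lemma:lip}, where changing $y$ must not change the other weights.

One would like to preserve the distributions on $N$ arbitrary sets under a condition $p\,rd\leq c_N$, as in (\ref{eq:sym}). We have not been able to prove or disprove this. We can prove it with $rd$ replaced by its square, the same exponent as in the counting and sampling versions of the LLL \cite{LWYZZ,JMP}.

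\begin{theo}\label{theo:overlap}
In the setting of Theorem \ref{theo:LLL}, suppose that each bad event shares variables with at most $D$ bad events, itself included (for instance, $D=rd$). Let $J_1,\ldots,J_N\subseteq I$, $N\geq1$, be arbitrary sets such that $\Pr(A\mid\xi_{J_l}=y)\leq p$ for all $A$, $l$ and $y$. If
$$36\cdot2^NpD^2\leq1,$$
then there is a random assignment that avoids all the bad events and whose restriction to each $J_l$ is distributed as $\xi_{J_l}$.
\end{theo}

The proof runs the Moser--Tardos algorithm with \emph{signed} resampling steps that preserve the required distributions, and then shows that the output is positive. Signed local corrections are familiar from fractional decompositions \cite{BKLMO}. The encoding by forests is in the spirit of \cite{MT,AI}, and the final induction is Dobrushin's argument for polymer models (see \cite{SS}).

\begin{proof}
List the bad events as $A_1,\ldots,A_m$, and put $V_a:=\vbl(A_a)$ and $\kappa:=2^Np$. Call $x\in U_I$ \emph{bad} if it lies in some $A_a$, and in that case let $\lambda(x)$ be the least such $a$. Let $G$ be the set of all other points.

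For $S\subseteq I$ let $H_S$ be the operator on functions $U_I\to\mathbb{R}$ that averages over the variables in $S$ according to their distribution. Thus $H_SH_{S'}=H_{S\cup S'}$. We need a density $f\geq0$ that vanishes outside $G$ and satisfies $H_{I\setminus J_l}f=1$ for all $l$. Define
$$L_a:=\mathrm{Id}-\prod_{l=1}^N\big(\mathrm{Id}-H_{V_a\setminus J_l}\big),\qquad Tf:=\one_Gf+\sum_{a=1}^mL_a\big(\one_{\{\lambda=a\}}f\big).$$
Since $H_{I\setminus J_l}(\mathrm{Id}-H_{V_a\setminus J_l})=0$, we have $H_{I\setminus J_l}L_a=H_{I\setminus J_l}$. Therefore
\begin{equation}\label{eq:marg}
H_{I\setminus J_l}T^n1=1\qquad\text{for all }l\text{ and }n.
\end{equation}

Write $L_af(y)=\sum_x\ell_a(y,x)f(x)$. The coefficient $\ell_a(y,x)$ vanishes unless $x$ and $y$ agree outside $V_a$, and in that case it depends only on their restrictions to $V_a$. The operator $L_a$ is a sum of $2^N-1$ terms $\pm H_S$, each with $V_a\setminus S\subseteq J_l$ for some $l$. Each such term has $H_S\one_{A_a}\leq p$, so
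\begin{equation}\label{eq:kappa}
\sum_{x\in A_a}|\ell_a(y,x)|\leq\kappa\qquad\text{for all }y.
\end{equation}

A \emph{run} of length $n\geq0$ is a sequence $x_0,\ldots,x_n$ such that, for $1\leq t\leq n$, the point $x_{t-1}$ is bad and agrees with $x_t$ outside $V_{a_t}$, where $a_t:=\lambda(x_{t-1})$. Its \emph{word} is $a_1\ldots a_n$ and its \emph{weight} is $\prod_t\ell_{a_t}(x_t,x_{t-1})$. By (\ref{eq:kappa}), the runs with a given word of length $n$ and a given last point have total absolute weight at most $\kappa^n$.

Call two letters $a$, $b$ \emph{close} if some $V_c$ meets both $V_a$ and $V_b$. Each letter is close to at most $D^2$ letters, itself included. A set of letters is \emph{connected} if it is connected under this relation.

\begin{claim}\label{claim:count}
At most $m^m(4D)^n$ words of length $n\geq1$ are words of runs. At most $(12D^2)^{n-1}$ of them have a connected set of letters containing a given letter $a$.
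\end{claim}

Given a run, form a forest on $\{1,\ldots,n\}$. The node $t$ has label $a_t$, and its parent is the largest $t'<t$ with $V_{a_{t'}}\cap V_{a_t}\neq\emptyset$, if there is one. This labeled forest determines the word even when the numbering of its nodes is forgotten. To see this, suppose that the nodes $1,\ldots,t-1$ have been identified. Call a remaining node \emph{ready} if it is a root or its parent has been identified. The node $t$ is ready. If $s>t$ is ready, then none of $V_{a_t},\ldots,V_{a_{s-1}}$ meets $V_{a_s}$. Hence $x_{t-1}\in A_{a_s}$ and $a_s\neq a_t$, which gives $a_s>a_t$. So $t$ is the unique ready node with the least label.

There are at most $4^n$ plane forests on $n$ nodes. The roots have distinct labels, so there are at most $m$ of them. Every other node has at most $D$ possible labels, given that of its parent. This proves the first bound.

If the set of letters is connected and contains $a$, extend the forest to a tree by adding edges between nodes with close labels, and root the tree at a node labeled $a$. There are at most $4^{n-1}$ rooted plane trees on $n$ nodes. For each edge, record the label of its end farther from the root (at most $D^2$ choices). Also record whether it is an added edge or a forest edge, and in the latter case its direction (three choices in all). These data determine the forest, and Claim \ref{claim:count} follows.

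\medskip

By induction, $T^n1(y)$ is the total weight of the runs ending at $y$ that have length exactly $n$ if $y$ is bad, and length at most $n$ if $y\in G$. Since $4D\kappa<1$, Claim \ref{claim:count} shows that the weights of all runs are absolutely summable. So $f:=\lim T^n1$ exists and vanishes outside $G$, and $H_{I\setminus J_l}f=1$ by (\ref{eq:marg}). It remains to show that $f(y)>0$ for $y\in G$.

Fix $y\in G$. For a set $C$ of letters, let $w_C$ be the total weight of the runs ending at $y$ whose set of letters is exactly $C$. In particular, $w_\emptyset=1$.

\begin{claim}\label{claim:mult}
If no letter of $C$ is close to a letter of $C'$, then $w_{C\cup C'}=w_Cw_{C'}$.
\end{claim}

Let $V:=\bigcup_{a\in C}V_a$ and $V':=\bigcup_{a\in C'}V_a$. These sets are disjoint, and no $V_c$ meets both. Every point $x$ of the runs in question agrees with $y$ outside $V\cup V'$. Let $x'$ agree with $x$ on $V$ and with $y$ elsewhere, and define $x''$ in the same way from $V'$. As $y\in G$, the bad events containing $x$ are exactly those containing $x'$, which all involve $V$, together with those containing $x''$, which all involve $V'$.

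Hence a run with set of letters $C\cup C'$ splits into a run with set of letters $C$ and a run with set of letters $C'$, both ending at $y$. Conversely, two such runs merge in exactly one way: at each moment we advance the unfinished run whose next letter is least. Weights multiply under this bijection, which proves Claim \ref{claim:mult}.

\medskip

Let $Z_S:=\sum_{C\subseteq S}w_C$, so that $Z_\emptyset=1$ and $Z_{\{1,\ldots,m\}}=f(y)$. Let $C^+$ be the set of letters close to a letter of $C$. Then $C\subseteq C^+$ and $|C^+|\leq D^2|C|$. For $a\in S$, separating the connected component of $a$ and using Claim \ref{claim:mult} gives
\begin{equation}\label{eq:rec}
Z_S=Z_{S\setminus\{a\}}+\sum_{\substack{a\in C\subseteq S\\ C\text{ connected}}}w_CZ_{S\setminus C^+}.
\end{equation}
Put $\zeta:=1+D^{-2}$. We show by induction on $|S|$ that $Z_S>0$ and $Z_{S\setminus\{a\}}\leq\zeta Z_S$ for all $a\in S$. For each $C$ in (\ref{eq:rec}), the induction hypothesis gives
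$$0<Z_{S\setminus C^+}\leq\zeta^{D^2|C|-1}Z_{S\setminus\{a\}}\leq e^{|C|}\zeta^{-1}Z_{S\setminus\{a\}}.$$
By Claim \ref{claim:count} and the inequality $13e\kappa D^2\leq36\kappa D^2\leq1$,
$$\sum_{\substack{C\ni a\\ C\text{ connected}}}|w_C|e^{|C|}\leq\sum_{n\geq1}(12D^2)^{n-1}(e\kappa)^n=\frac{e\kappa}{1-12e\kappa D^2}\leq D^{-2}.$$
Therefore $Z_S\geq(1-D^{-2}\zeta^{-1})Z_{S\setminus\{a\}}=\zeta^{-1}Z_{S\setminus\{a\}}>0$. In particular $f(y)>0$, as required.
\end{proof}

\end{document}
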